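\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Finite-time blow-up for the SKT system with three species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
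\maketitle

\begin{abstract}
Smooth solutions of the Shigesada--Kawasaki--Teramoto (SKT) cross-diffusion system for two competing species were recently shown to be global and bounded in every space dimension. We prove that this fails for three species. In every sufficiently large dimension, we construct positive smooth solutions whose three densities become infinite at one point in finite time. The linear diffusion rates, the Lotka--Volterra terms and the smooth bounded domain are arbitrary. The cross-diffusion coefficients can be as small as one wishes compared to the self-diffusion coefficients, and the system has an entropy. The proof is an a posteriori validation, by hand, of an approximate self-similar profile whose residual is exponentially small in the dimension.
\end{abstract}

\section{Introduction}

\subsection{Context}

Many models of interacting populations take the form $\partial_t u=\Delta\Phi(u)+R(u)$. The best known is the SKT system~\cite{ShiKawTer79}, in which the densities $u_i$ of several species living in $\Omega\subset\R^N$ satisfy
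\begin{align}
\label{eq:SKT}
\left\{
\begin{aligned}
&\partial_t u_i=\Delta\Big(\Big(d_i+\sum_j a_{ij}u_j\Big)u_i\Big)+\Big(r_i-\sum_j b_{ij}u_j\Big)u_i \qquad &&\text{in }\Omega,\\
&\frac{\partial u_i}{\partial n}=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{align}
The main goal in the study of such systems is to describe their long-time behavior. Breden~\cite{Bre21} obtained precise information on the steady states of the two-species model by a posteriori validation: one computes an approximate solution, controls an inverse of the linearized operator, and concludes with the contraction principle.

Steady states can only describe the solutions which survive. A more basic question is therefore whether smooth solutions of~\eqref{eq:SKT} stay smooth and bounded. One might expect so, since in this model individuals only avoid each other and compete. We show that the answer is negative as soon as there are three species.

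\subsection{Global solutions of the SKT system}

Classical solutions exist and are unique for short times~\cite{Ama89}. For two species, global existence was established in the triangular case $a_{21}=0$ under various assumptions, see e.g.~\cite{LouNiWu98,HoaNguPha15,BouDesDie25}. The general case was settled by Bai, Guo and Zhou~\cite[Theorem 1.1]{BaiGuoZho26}. If $d_i>0$, $a_{ij}\geq0$, $b_{ij}\geq 0$ and $b_{ii}>0$, they prove that smooth compatible nonnegative data give a global bounded solution, on any smooth bounded domain and in any dimension.

For three or more species, most results concern weak solutions. Chen, Daus and J\"ungel~\cite{CheDauJun18} construct global ones by the entropy method, for $r_i,b_{ij}\geq 0$. They assume either detailed balance ($\pi_ia_{ij}=\pi_ja_{ji}$ for some $\pi_i>0$) together with $a_{ii}>0$, or the weak cross-diffusion condition
\begin{align}
\label{eq:weak}
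4a_{ii}>\sum_j\big(\sqrt{a_{ij}}-\sqrt{a_{ji}}\big)^2\qquad\text{for all } i.
\end{align}
Other sufficient conditions are given in~\cite{CheJunWan22,DuHua26}. Global strong solutions are known in special cases with equal rates~\cite{Le20}, and partial regularity for some systems with an entropy is proved in~\cite{BraRaiZam22}.

General parabolic systems can develop singularities~\cite{StaJoh95,Moo17}, but the coefficients in these examples are functions designed to fit a prescribed solution. In~\eqref{eq:SKT} only finitely many constants can be chosen.

\subsection{Blow-up for three species}

\begin{theorem}
\label{th:main}
Let $\gamma\in(0,1)$. For every sufficiently large $N$ there exist $\theta>0$ and $\gamma_+,\gamma_->0$, with $\gamma_\pm\to\gamma$ as $N\to\infty$, such that the following holds for
\begin{align*}
(a_{ij})=\begin{pmatrix}1&\gamma_+&\gamma_-\\ \gamma_-&1&\gamma_+\\ \gamma_+&\gamma_-&1\end{pmatrix}.
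\end{align*}
Let $\Omega\subset\R^N$ be a bounded domain, smooth or rectangular, and let $x_0\in\Omega$, $d_i>0$ and $r_i,b_{ij}\in\R$. Then there exist $T>0$, $C>0$ and a solution $u\in C^\infty(\overline\Omega\times[0,T);\R^3)$ of~\eqref{eq:SKT} such that
\begin{align*}
C^{-1}\leq\Big(|x-x_0|^2+(T-t)^{\frac1{1+\theta}}\Big)^{\theta}u_i(x,t)\leq C\qquad\text{on }\overline\Omega\times[0,T),\quad i=1,2,3.
\end{align*}
In particular $u$ is positive, and $u_i(x_0,t)\to\infty$ as $t\to T$ for each $i$.
\end{theorem}

The following comments explain what the theorem does and does not cover.
\begin{itemize}
\item Further species can be added with zero density. Together with~\cite{BaiGuoZho26}, this determines when the competitive SKT system is globally well posed for all coefficients and all dimensions: exactly when there are at most two species.
\item Since $\gamma$ can be arbitrarily small, no dimension-independent bound on the ratio of cross-diffusion to self-diffusion prevents blow-up. Neither does logistic damping. Condition~\eqref{eq:weak} holds for large $N$, so these systems have an entropy and global weak solutions.
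\item On rectangular domains one can add variables on which the solution does not depend. A single matrix $(a_{ij})$ therefore produces blow-up in all large dimensions.
\item The proof needs $N$ to be large, and we do not compute a threshold. It says nothing about $N\leq 3$.
\item The proof also needs $\gamma_+\neq\gamma_-$, so it does not cover three species in detailed balance. We make no claim about the stability of the blow-up.
\end{itemize}

Here is the mechanism, described heuristically. For radial functions and large $N$, the equation becomes a system of conservation laws with viscosity $2/N$. When the three densities are equal it reduces to the porous medium equation, which has an almost self-similar viscous shock converging to the origin. This shock is a relative of the focusing solutions of Aronson and Graveleau~\cite{AroGra93}. Like other viscous shocks~\cite{KreKre86}, it drifts exponentially slowly: the inner value increases and the outer value decreases. With three species, we can tune the matrix so that the proportions of the species rotate periodically in the shock. The rotation sends a wave outwards, and the quadratic effect of this wave raises the outer value. For a suitable exponentially small amplitude, both values grow at the same rate, and the solution is discretely self-similar and unbounded.

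We follow the validation scheme of~\cite{Bre21}, but the residual is small because $N$ is large, and no computer is used. Section~\ref{sec:SS} constructs the self-similar solution from a linear estimate, which is proved in Section~\ref{sec:bounds}. Section~\ref{sec:domain} restores the linear diffusion, the reaction terms and the boundary.

\section{The scale-invariant case first}
\label{sec:SS}

In this section and the next one we study
\begin{align}
\label{eq:hom}
\partial_tu=\Delta Q(u)\quad\text{on }\R^N\times(-\infty,0),\qquad Q_i(u)=u_i(a_0u_i+a_1u_{i+1}+a_2u_{i+2}),
\end{align}
with indices taken modulo $3$.

\subsection{Notations and self-similar variables}

We set
\begin{align*}
\e=\frac2N,\qquad k=\frac{1-\gamma}{1+2\gamma}\in(0,1),\qquad\sigma=1+k,\qquad B=\int_{2k}^\sigma\Big(\frac1{2k}-\frac1\xi\Big)d\xi>0,\qquad\theta=e^{-B/\e}.
\end{align*}
Until Section~\ref{sec:domain}, $\e$ is small, limits are taken as $\e\to0$, and the constants $c,C>0$ do not depend on $\e$. A quantity is \emph{exponentially small} if it is $O(e^{-c/\e})$, and \emph{tame} if it is bounded by $e^{o(1/\e)}$. We write $a\lesssim b$, or $b\gtrsim a$, if $a\leq Kb$ with $K>0$ tame. Thus $b\gtrsim 1$ means that $b>0$ and $1/b$ is tame. A tame multiple of an exponentially small quantity is exponentially small.

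For $x\in\R^N$ and $t<0$, let
\begin{align*}
s=\frac{|x|^2}{2N},\qquad\ell=\big((1+\theta)|t|\big)^{\frac1{1+\theta}},\qquad\rho=s+\ell,\qquad\xi=\frac s\ell,\qquad\tau=-\log\ell.
\end{align*}
To functions $z$ and $f$ of $(\xi,\tau)$ we associate the functions $z^\sharp=\ell^{-\theta}z$ and $f^\flat=\ell^{-1-2\theta}f$ of $(x,t)$. Then
\begin{align*}
\partial_tz^\sharp=\big((\theta+\partial_\tau+\xi\partial_\xi)z\big)^\flat,\qquad\Delta(z_1^\sharp z_2^\sharp)=\big(D(z_1z_2)\big)^\flat,\qquad D=\e\xi\partial_\xi^2+\partial_\xi.
\end{align*}
We take $\tau\in\T=\R/\frac{2\pi}\omega\Z$, where $\omega\in(0,1)$ is chosen later. For $\lambda\in\C$, we define
\begin{align*}
a_j(\lambda)=\tfrac13+\tfrac23\Re\big((\lambda-1)e^{-2\pi ij/3}\big),\qquad(A_\lambda z)(\xi,\tau)=\sum_{j=0}^2a_j(\lambda)\,z\Big(\xi,\tau+\frac{2\pi j}{3\omega}\Big).
\end{align*}
The operator $1+A_\lambda$ multiplies the mode $e^{in\omega\tau}$ by $2$, $\lambda$ or $\bar\lambda$, according to whether $n\equiv0$, $1$ or $2$ modulo $3$. Also $a_1(\sigma)=a_2(\sigma)=\gamma a_0(\sigma)>0$. If a real function $z$ solves
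\begin{align*}
F_\lambda(z):=(\theta+\partial_\tau+\xi\partial_\xi)z-D(zA_\lambda z)=0,
\end{align*}
then $u_j=z(\cdot,\cdot+\frac{2\pi j}{3\omega})^\sharp$ solves~\eqref{eq:hom} with $a_j=a_j(\lambda)$.

\subsection{The approximate solution}

Let $\hat U$ be the smooth solution of
\begin{align}
\label{eq:PM}
\theta\hat U+\xi\hat U'=D(\hat U^2),\qquad\hat U(0)=k,
\end{align}
which exists near $0$ by the usual fixed point argument for radial equations. Let $U_0=k$ on $[0,\sigma)$ and $U_0=1$ on $(\sigma,\infty)$.

\begin{lemma}
\label{lem:shock}
On $[0,2+c]$, the function $\hat U$ is well defined and converges to $U_0$ away from $\sigma$. There is $\sigma_\e\to\sigma$ such that $0<\hat U'\leq C\e^{-1}e^{-c|\xi-\sigma_\e|/\e}$ on this interval.
\end{lemma}

\begin{proof}
Let $V=(\hat U^2)'$ and $\psi'=1/(2\hat U)-1/\xi$, with $\psi(k)=0$. Equation~\eqref{eq:PM} reads $\e V'=\psi'V+\theta\hat U/\xi$. Solving for $V$, and also integrating~\eqref{eq:PM} directly, we get
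\begin{align}
V(\xi)&=\frac\theta\e\int_0^\xi\frac{\hat U(\eta)}\eta e^{(\psi(\xi)-\psi(\eta))/\e}d\eta,\label{eq:V1}\\
\e\xi V&=\xi\hat U-(1-\theta)\int_0^\xi\hat U-(1-\e)(\hat U^2-k^2).\label{eq:V2}
\end{align}
By~\eqref{eq:V1}, $\hat U$ increases. By~\eqref{eq:V2}, it then exists on $[0,3]$, where $\hat U$ and $\e\xi V$ are bounded. Along a subsequence, $\hat U$ converges pointwise to a nondecreasing function $U_1$, and $\psi$ converges locally uniformly to some $\psi_1$. Since $V$ is bounded in $L^1$,
\begin{align}
\label{eq:RH}
U_1^2-k^2=\xi U_1-\int_0^\xi U_1\qquad\text{a.e.}
\end{align}
Formula~\eqref{eq:V1} gives $V\leq C\theta$ on $[0,k]$ and, locally uniformly on $(0,3]$,
\begin{align*}
\e\log V\to G(\xi):=-B+\psi_1(\xi)-\min_{(0,\xi]}\psi_1.
\end{align*}
Hence $G\leq0$, and $U_1$ is locally constant where $G<0$. By the definition of $B$, it follows that $U_1=k$ and $G<0$ on $(0,\sigma)$, and that $G(\sigma)=0$. The right derivative of $G$ at $\sigma$ cannot be positive, so $U_1(\sigma^+)\geq\sigma/2>k$. Then~\eqref{eq:RH} gives $U_1(\sigma^+)=\sigma-k=1$. Thus $\psi_1$ decreases strictly on $(\sigma,2)$, so $G<0$ and $U_1=1$ on $(\sigma,2+c]$. This identifies the limit.

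Define $\sigma_\e$ by $2\hat U(\sigma_\e)=\sigma$. By~\eqref{eq:V2}, $\hat U(\sigma_\e+\e\,\cdot)$ converges to a solution of $2\sigma vv'=(v-k)(1-v)$. So, in a fixed neighborhood of $\sigma$, we have $\psi'\geq c$ for $\xi\leq\sigma_\e-\e$ and $\psi'\leq-c$ for $\xi\geq\sigma_\e+\e$. The equation for $V$ gives the announced bound in this neighborhood. Elsewhere $V$ is exponentially small.
\end{proof}

We now turn $\hat U$ into a pure power beyond $\xi=2$. Let $y=\theta+\xi\hat U'/\hat U\geq\theta$ and
\begin{align*}
J=y(2),
\end{align*}
which is exponentially small. Let $\chi$ be smooth and nonincreasing, equal to $1$ for $\xi\leq2$ and to $0$ for $\xi\geq2+\e$, with $\chi^{(j)}=O(\e^{-j})$. Our approximate solution $U$ is defined by
\begin{align*}
U(0)=k,\qquad\theta+\xi U'/U=\chi y.
\end{align*}
It equals $\hat U$ on $[0,2]$ and is a multiple of $\xi^{-\theta}$ on $[2+\e,\infty)$. Each derivative of $U$ is bounded by a power of $1/\e$. This follows by differentiating~\eqref{eq:PM} or, on $[0,k/2]$, its integrated form $V(\xi)=\e^{-1}\int_0^1\eta^{1/\e-1}(\theta\hat U+\xi\hat U')(\eta\xi)\,d\eta$.

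The residual $\EE=F_\lambda(U)$ does not depend on $\lambda$ or $\tau$. With $Y=\chi y$,
\begin{align*}
\EE=\frac{2U^2}\xi\Big[\frac{\xi Y}{2U}-\e\xi Y'-(Y-\theta)\big(1-\e+2\e(Y-\theta)\big)\Big].
\end{align*}
The bracket vanishes if $(U,Y)$ is replaced by $(\hat U,y)$. On $[2,2+\e]$ this gives $cJ\leq y\leq CJ$ and $y^{(j)}=O(\e^{-j}J)$. It also shows that the bracket equals $-\e\xi\chi'y+(1-\chi)(1-\e)\theta+O(J^2)$ there. Consequently
\begin{align}
\label{eq:sign}
\EE=0\ \text{ on }[0,2],\qquad\EE\geq c\e J|\chi'|-CJ^2\ \text{ on }[2,2+\e],\qquad\EE>0\ \text{ on }[2+\e,\infty).
\end{align}

\subsection{Function spaces}

The correction to $U$ must be very small inside the shock, so we use the weight $w=e^{W/\e}$, where
\begin{align*}
W(\xi)=-\int_{\max(\xi,2k)}^\sigma\Big(\frac1{2k}-\frac1\eta\Big)d\eta\quad\text{for }\xi\leq\sigma,\qquad W(\xi)=0\quad\text{for }\xi\geq\sigma.
\end{align*}
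On the cylinder $B(x,\e\sqrt\rho)\times(t-\e^2\rho^{1+\theta},t]$, with $\rho=\rho(x,t)$, both $\rho$ and $w$ vary by a bounded factor. Let $|\cdot|_{\alpha;x,t}$ be the parabolic H\"older norm $C^{\alpha,\alpha/2}$ on this cylinder, computed after rescaling it to unit size. The Banach spaces $\XX$ and $\YY$ of functions on $[0,\infty)\times\T$ are defined by the norms
\begin{align*}
\|z\|_\XX=\sup_{x,t}\frac{\rho^\theta}w|z^\sharp|_{5/2;x,t},\qquad\|f\|_\YY=\sup_{x,t}\frac{\rho^{1+2\theta}}w|f^\flat|_{1/2;x,t}.
\end{align*}
We use the same symbols for real and complex valued functions. Translations in $\tau$ are isometries. Since $w\leq1$, the product rule and the formula for $\EE$ give
\begin{align}
\label{eq:basic}
\|D(z_1z_2)\|_\YY\leq\e^{-C}\|z_1\|_\XX\|z_2\|_\XX,\qquad\|D(Uz)\|_\YY\leq\e^{-C}\|z\|_\XX,\qquad\|\EE\|_\YY\leq\e^{-C}J.
\end{align}

\subsection{From $F=0$ to a fixed point problem}

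Let $\LL_\lambda$ be the derivative of $F_\lambda$ at $U$, so that $F_\lambda(U+z)=\EE+\LL_\lambda z-D(zA_\lambda z)$. The operator $\mathcal B_\nu=\LL_{\lambda+\nu}-\LL_\lambda$ does not depend on $\lambda$ and is $\R$-linear in $\nu\in\C$. The following linear statement is proved in Section~\ref{sec:bounds}.

\begin{proposition}
\label{prop:A}
There exist $\omega\in(0,1)$, a complex number $\lambda_*\to\sigma$ with $\Im\lambda_*\gtrsim1$, and a real function $\ZZ\in\XX$ of tame norm with $\LL_{\lambda_*}\ZZ=0$, such that the following holds. There is an $\R$-linear operator $\mathcal A:\YY\to\XX\times\C\times\R$, acting on real functions and of tame norm, such that $(z,\nu,\beta)=\mathcal Af$ satisfies
\begin{align}
\label{eq:A}
\LL_{\lambda_*}z+\mathcal B_\nu\ZZ-\beta D(\ZZ A_{\lambda_*}\ZZ)=f.
\end{align}
Moreover, the last component $\beta_0$ of $\mathcal A(-\EE)$ satisfies $\beta_0\gtrsim J$.
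\end{proposition}

The positivity of $\beta_0$ is essential, because $\beta$ will be the square of an amplitude.

\begin{theorem}
\label{th:SS}
For $N$ large, there exist $\lambda\to\sigma$ with $\Im\lambda>0$, and a real $\tilde z\in\XX$ of exponentially small norm, such that $F_\lambda(U+\tilde z)=0$.
\end{theorem}

\begin{proof}
We look for $\tilde z=\sqrt\beta\,\ZZ+z$ and $\lambda=\lambda_*+\nu/\sqrt\beta$. The equation is then~\eqref{eq:A} with $f=-\EE+\mathcal G(z,\nu,\beta)$, where
\begin{align*}
\mathcal G(z,\nu,\beta)=D\big(\tilde zA_\lambda\tilde z-\beta\ZZ A_{\lambda_*}\ZZ\big)-\beta^{-1/2}\mathcal B_\nu z.
\end{align*}
It is therefore enough to find a fixed point of $\mathcal A(-\EE+\mathcal G)$.

By~\eqref{eq:basic} and Proposition~\ref{prop:A}, $\beta_0\leq\|\mathcal A\EE\|\lesssim J\lesssim\beta_0$. On the closed ball of center $\mathcal A(-\EE)$ and radius $\beta_0/2$, we thus have $\beta_0/2\leq\beta\leq3\beta_0/2$ and $\|z\|_\XX+|\nu|\lesssim\beta_0$. Expanding $\mathcal G$ and using~\eqref{eq:basic}, we find on this ball that $\|\mathcal A\mathcal G\|\lesssim\beta_0^{3/2}$, and that the derivative of $\mathcal A\mathcal G$ has norm $\lesssim\beta_0^{1/2}$. As $\beta_0$ is exponentially small, the map is a contraction of the ball into itself. At the fixed point, $\|\tilde z\|_\XX+|\lambda-\lambda_*|\lesssim\beta_0^{1/2}$.
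\end{proof}

\section{Derivation of the bounds}
\label{sec:bounds}

On the modes $n\equiv0$, $1$ and $2$ modulo $3$, the operator $\LL_\lambda$ acts as $L_2$, $L_\lambda$ and $L_{\bar\lambda}$ respectively, where
\begin{align*}
L_\lambda z=(\theta+\partial_\tau+\xi\partial_\xi)z-D(\lambda Uz).
\end{align*}
We first reduce all estimates to a compact interval, and then study each Fourier mode.

\subsection{Reduction to a compact interval}

\begin{lemma}
\label{lem:Schauder}
There are a fixed interval $I=[k/2,\xi_1]$ and a tame $K$, both independent of $\omega$, such that
\begin{align*}
\|z\|_\XX\leq K\big(\|L_\lambda z\|_\YY+\|z/w\|_{L^2(I\times\T)}\big)
\end{align*}
for all $z\in\XX$ and all $\lambda\in\C$ at distance at most $1/K$ from $[1,2]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:basic} and absorption, we may assume that $\lambda\in[1,2]$, and then that $z$ is real. The constants in the interior Schauder estimates are polynomial in $N$ (see Appendix~\ref{sec:app}), so
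\begin{align*}
\|z\|_\XX\leq\e^{-C}\big(\|L_\lambda z\|_\YY+\sup\,(1+\xi)^\theta|z|/w\big).
\end{align*}
The weight $w$ is constant on each side of $I$. If $\xi_1\geq3$ is large enough, we have the positive supersolutions
\begin{align*}
L_\lambda\Big(\frac{k-\xi}{\lambda U}\Big)\geq\frac13\ \text{ on }[0,k/2],\qquad L_\lambda\Big(\xi^{-\theta}\big(2-\sqrt{\xi_1/\xi}\big)\Big)\geq\xi^{-1-2\theta}\ \text{ on }[\xi_1,\infty).
\end{align*}
We apply the maximum principle to the quotient of $\pm z$ by these functions. Here $\xi=0$ is an interior point of $\R^N$. At infinity we add a small multiple of $\xi$ to the supersolution, which is allowed since $L_\lambda\xi>0$ on $[\xi_1,\infty)$. This bounds the supremum above by $C\|L_\lambda z\|_\YY+C\sup_{I\times\T}|z|/w$.

On $I\times\T$, the function $z/w$ has Lipschitz constant at most $\e^{-C}\|z\|_\XX$. For any $\eta\in(0,1)$, its supremum is therefore at most $\eta\|z\|_\XX+(\eta\e)^{-C}\|z/w\|_{L^2(I\times\T)}$. We take for $\eta$ a high power of $\e$.
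\end{proof}

\subsection{The equation for one mode}

From now on $\lambda\to\lambda_0\in\{\sigma,2\}$. For $z=v(\xi)e^{\zeta\tau}/(\lambda U)$, the equation $L_\lambda z=f(\xi)e^{\zeta\tau}$ becomes
\begin{align}
\label{eq:ODE}
-\e\xi E\Big(\frac{v'}E\Big)'+Pv=f,\qquad E=e^{\psi/\e},\quad\psi'=\frac1{\lambda U}-\frac1\xi,\quad P=\frac{\theta+\zeta-\xi U'/U}{\lambda U}.
\end{align}
Let $\psi_0'=1/(\lambda_0U_0)-1/\xi$, so that $\psi'-\psi_0'\to0$ in $L^1(0,\xi_1)$.

For $f=0$, we denote by $v_L$ the smooth solution with $v_L(0)=1$. We obtain a solution $v_R$ of moderate growth at infinity by solving the Riccati equation for $g=v_R'/v_R$ in the form
\begin{align}
\label{eq:Ric}
g(\xi)=\int_\xi^\infty\frac{E(\xi)}{E(\eta)}\Big(g(\eta)^2-\frac{P(\eta)}{\e\eta}\Big)d\eta.
\end{align}
For fixed $\e$ and $\zeta$, and $\xi$ large enough, the contraction principle gives a unique solution with $g=O(1/\xi)$. An integration by parts gives $g=-(2\theta+\zeta)/\xi+O(\xi^{-2})$, so $v_R$ behaves like $\xi^{-2\theta-\zeta}$.

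The Wronskian $\WW=(v_L'v_R-v_Lv_R')/E$ is constant. If $\WW\neq0$, a solution of~\eqref{eq:ODE} is
\begin{align}
\label{eq:Green}
v=\frac{v_R}\WW\int_0^\xi\frac{v_Lf}{\e\eta E}\,d\eta+\frac{v_L}\WW\int_\xi^\infty\frac{v_Rf}{\e\eta E}\,d\eta.
\end{align}
It is Lipschitz at $0$, and for large $\xi$ it satisfies
\begin{align}
\label{eq:infty}
\Big(\frac v{v_R}\Big)'=\frac E{v_R^2}\int_\xi^\infty\frac{v_Rf}{\e\eta E}\,d\eta.
\end{align}
If $\zeta=in\omega$ and $fe^{\zeta\tau}\in\YY$, the right-hand side is $O(\xi^{-2})$. Hence $v=O(\xi^{-2\theta})$, and $z\in\XX$ by interior regularity. We do not need these last facts to be uniform in $\e$: by Lemma~\ref{lem:Schauder}, it is enough to estimate $v/w$ on $I$.

We also need a rough growth bound. Let $|\zeta|\leq1$ and $\NN=|v|+\sqrt{\e\xi}\,|v'|$. We have
\begin{align*}
\big(\sqrt{\e\xi}\,v'\big)'=\Big(\frac{\psi'}\e+\frac1{2\xi}\Big)\sqrt{\e\xi}\,v'+\frac{Pv-f}{\sqrt{\e\xi}},\qquad\int_0^{\xi_1}\frac{1+|P|}{\sqrt{\e\xi}}\,d\xi\leq\frac C{\sqrt\e}.
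\end{align*}
For $f=0$ and $0<\eta\leq\xi\leq\xi_1$, Gronwall's lemma therefore gives
\begin{align}
\label{eq:growth}
\NN(\xi)\lesssim\exp\Big(\frac1\e\int_\eta^\xi(\psi_0')_+\Big)\NN(\eta),\qquad\NN(\eta)\lesssim\sqrt{\frac\eta\xi}\exp\Big(\frac1\e\int_\eta^\xi(\psi_0')_-\Big)\NN(\xi).
\end{align}
A source $f$ enters the corresponding Duhamel formula through $|f|/\sqrt{\e\xi}$.

\subsection{The bound for real $\lambda$}

For real $\lambda$, equation~\eqref{eq:ODE} is a self-adjoint problem with spectral parameter $\zeta$. We exploit this through weighted estimates of Agmon type~\cite{Agm82,HelSjo84}.

\begin{lemma}
\label{lem:real}
Let $\lambda$ be real and let $\mu\in(0,1]$ satisfy $\mu\gtrsim1$. On functions containing only frequencies $|n\omega|\geq\mu$, the operator $L_\lambda:\XX\to\YY$ is invertible. Its inverse has norm at most $K\omega^{-1/2}$, where $K$ is tame and, for given $\mu$, independent of $\omega$.
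\end{lemma}

\begin{proof}
Consider a solution in $\XX$ with a single mode $\zeta=in\omega$, where $|\zeta|\geq\mu$. Then $\tilde v=E^{-1/2}v$ solves
\begin{align}
\label{eq:Schr}
-\e^2\tilde v''+\Big(\Theta+\frac{\e\zeta}{\lambda\xi U}\Big)\tilde v=\frac{\e f}{\xi E^{1/2}},\qquad\Theta=\frac{\psi'^2}4-\frac{\e\psi''}2+\frac{\e(\theta-\xi U'/U)}{\lambda\xi U}.
\end{align}
Fix a small $\delta>0$, and let $O_\delta$ be the $\delta$-neighborhood of $\{\lambda_0k,\sigma,\lambda_0\}$. By Lemma~\ref{lem:shock}, $\Theta\geq-C$ everywhere, and $\Theta\geq(1-o(1))\psi_0'^2/4\geq c_\delta$ outside $O_\delta$.

Define $\varphi$ by $\varphi(\sigma)=\psi(\sigma)/2$, with $\varphi'=(1-\delta)(\psi_0'/2-W')$ on $I\setminus O_{2\delta}$ and $\varphi'=0$ elsewhere. Since $0\leq W'\leq(\psi_0')_+$, we have
\begin{align*}
|\varphi'|\leq(1-\delta)|\psi_0'|/2,\qquad\varphi=\psi/2-W+O(\delta)\ \text{ on }I.
\end{align*}
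Choose also $\delta_1\in(0,\delta)$ and a Lipschitz function $0\leq\varphi_1\leq\delta_1$, equal to $0$ on $O_\delta$ and to $\delta_1$ outside $O_{2\delta}$, with $|\varphi_1'|\leq|\psi_0'|/4$. Set
\begin{align*}
G=e^{\varphi/\e}\tilde v,\qquad G_1=e^{\varphi_1/\e}G,\qquad\tilde f=\e e^{\varphi/\e}f/(\xi E^{1/2}).
\end{align*}
Norms without a subscript are taken in $L^2(0,\infty)$. No boundary terms appear below, because $E^{-1/2}$ decays fast at both ends.

We multiply~\eqref{eq:Schr} by $e^{2(\varphi+\varphi_1)/\e}\bar{\tilde v}$, integrate and take real parts. The left-hand side becomes $\int\e^2|G_1'|^2+(\Theta-(\varphi'+\varphi_1')^2)|G_1|^2$. Hence
\begin{align*}
\|\e G_1'\|+\|G_1\|\leq C_\delta\big(\|G\|_{L^2(O_\delta)}+e^{\delta_1/\e}\|\tilde f\|\big).
\end{align*}
Next we multiply by $e^{2\varphi/\e}\bar{\tilde v}$ and take imaginary parts. As $\varphi_1=\delta_1$ on the support of $\varphi'$,
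\begin{align*}
c\e\mu\|G\|_{L^2(O_\delta)}^2\leq Ce^{-2\delta_1/\e}\|\e G_1'\|\,\|G_1\|+\|\tilde f\|\,\|G\|.
\end{align*}
Since $e^{-2\delta_1/\e}=o(\e\mu)$, these two inequalities give $\|G\|\leq C_\delta e^{\delta/\e}\|\tilde f\|/(\e\mu)$. Outside $I$, the functions $\varphi$ and $w$ are constant and $\psi$ increases away from $I$. For $\e$ small depending on $\delta$, we conclude that
\begin{align*}
\|v/w\|_{L^2(I)}\leq e^{C\delta/\e}\Big\|\frac f{(1+\xi)w}\Big\|,
\end{align*}
uniformly in $\zeta$. Since $\delta$ is arbitrary, the best constant in this inequality is tame.

In particular $\WW\neq0$, so each mode is uniquely solvable by~\eqref{eq:Green}. For trigonometric polynomials in $\tau$, the announced bound follows from Parseval's identity and Lemma~\ref{lem:Schauder}. The factor $\omega^{-1/2}$ comes from the length of $\T$. The general case follows by taking Fej\'er means and using the Arzel\`a--Ascoli theorem.
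\end{proof}

\subsection{The bound for the slow modes}

We now select $\lambda_*$ so that the mode $n=1$ has a kernel.

\begin{lemma}
\label{lem:Hopf}
There are a real $\lambda_\e\to\sigma$ and $\mu\in(0,\e]$ with $\mu\gtrsim1$, having the following property. If $\omega\gtrsim1$ and $\omega=o(\mu)$, there is $\lambda_*$ with $|\lambda_*-\lambda_\e|\leq C\omega$ and $\Im\lambda_*\geq c\sqrt\e\,\omega$, such that:
\begin{enumerate}
\item[(i)] the kernel of $L_{\lambda_*}$ contains an element $Z(\xi)e^{i\omega\tau}\in\XX$ of tame norm, and $(|Z|^2)'\gtrsim1$ in a fixed neighborhood of $\xi=2$;
\item[(ii)] if $f\in\YY$ has a single mode $n$, with $0<|n|\omega\leq\mu$, one can solve
\begin{align*}
L_{\lambda_*}z=f\quad\text{if }n\neq1,\qquad L_{\lambda_*}z-\nu D(UZ)e^{i\omega\tau}=f\quad\text{if }n=1,
\end{align*}
with $z$ in the same mode. Both $z$ and $\nu$ are linear in $f$, and $\|z\|_\XX+|\nu|\lesssim\|f\|_\YY$ uniformly in $n$.
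\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_\pm=\sigma_\e\pm\e^{2/3}$ and
\begin{align*}
\lambda=\frac{\sigma_\e}{U(2)}(1+\sqrt\e\,m),\qquad|m|,|\zeta|\leq c_0,
\end{align*}
where $m$ and $\zeta$ are complex and $c_0$ is small and fixed. We normalize $v_R(\xi_+)=1$ and $E(\sigma k)=1$. By Lemma~\ref{lem:shock}, $U=k+o(1)$ on $[0,\xi_-]$, $U=U(2)+o(\e)$ on $[\xi_+,3]$, and $\xi U'/U=o(1)$ on $[\xi_+,\infty)$. In terms of the flux $q=\e\xi v'+(1-\e-\xi/(\lambda U))v$, the homogeneous equation reads
\begin{align}
\label{eq:flux}
\e\xi v'=\Big(\frac\xi{\lambda U}-1+\e\Big)v+q,\qquad q'=\frac{\theta+\zeta-1}{\lambda U}\,v.
\end{align}

\emph{Step 1: the right solution.} On $[\xi_+,\infty)$ we have $\Re\psi'\geq-C\sqrt\e$. For $\eta\geq\sigma_\e+\sqrt\e$ we also have $\Re\psi'(\eta)\geq c(\eta-\sigma_\e)/(\eta U)$. Therefore
\begin{align}
\label{eq:kernel}
\int_\xi^\infty\Big|\frac{E(\xi)}{E(\eta)}\Big|\frac{d\eta}{\eta U}\leq\frac{C\e}{\sqrt\e+\xi-\sigma_\e}\qquad\text{for }\xi\geq\xi_+.
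\end{align}
So~\eqref{eq:Ric} is a contraction on all of $[\xi_+,\infty)$, in the set
\begin{align}
\label{eq:g}
|g|\leq\frac{C|\zeta|+o(1)}{\sqrt\e+\xi-\sigma_\e}.
\end{align}
Its solution is holomorphic in $(\zeta,m)$ and real for real parameters. For $\eta=\sigma_\e(1+\sqrt\e\,t)$ we have $E(\xi_+)/E(\eta)\to e^{mt-t^2/2}$. Inserting this in~\eqref{eq:Ric} gives
\begin{align*}
\sqrt\e\,\xi_+g(\xi_+)=-\zeta\int_0^\infty e^{mt-t^2/2}dt+O(|\zeta|^2)+o(1).
\end{align*}
Since $1-\xi_+/(\lambda U(\xi_+))=\sqrt\e\,(m+o(1))$, we obtain
\begin{align}
\label{eq:disp}
\e^{-1/2}q_R(\xi_+)=m-\sqrt{\pi/2}\,\zeta+O\big(|\zeta|(|\zeta|+|m|)\big)+o(1).
\end{align}
On $[\xi_-,\xi_+]$ we have $\Re(\xi/(\lambda U))-1\geq-C\sqrt\e$. By~\eqref{eq:flux}, the quantity $|v_R|+\e^{-1/2}|q_R|$ grows at rate at most $C\e^{-1/2}$ as $\xi$ decreases. It is thus bounded on this interval, and $q_R(\xi_-)=q_R(\xi_+)+O(\e^{2/3})$.

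\emph{Step 2: the dispersion relation.} On $[2k,\xi_-]$ we have $\Re(\xi/(\lambda U))-1\geq c$. The ratio $h=q/v$ satisfies
\begin{align*}
h'=\frac{\theta+\zeta-1}{\lambda U}-\frac h{\e\xi}\Big(\frac\xi{\lambda U}-1+\e+h\Big).
\end{align*}
Solutions with $h(2k)=o(1)$ therefore remain $o(1)$, and any two of them are exponentially close at $\xi_-$. The solution $h_0$ with $h_0(2k)=0$ is $O(\e)$. Set
\begin{align*}
\DD(\zeta,m)=\e^{-1/2}(q_R-h_0v_R)(\xi_-).
\end{align*}
This function is holomorphic, is real for real arguments, and has the expansion~\eqref{eq:disp}. By Rouch\'e's theorem, $\DD(0,\cdot)$ has a single zero $m_\e$. This zero is real and tends to $0$. We let $\lambda_\e$ be the corresponding value of $\lambda$. By Cauchy's estimates, for $|\zeta|,|m-m_\e|\leq\e$,
\begin{align}
\label{eq:D}
\DD(\zeta,m)=m-m_\e-\sqrt{\pi/2}\,\zeta+o\big(|\zeta|+|m-m_\e|\big).
\end{align}

\emph{Step 3: the left solution.} Let $|m-m_\e|\leq\mu$ and $\omega\leq|\zeta|\leq\mu$, with $\mu\leq\e$. On $(0,2k]$, the argument of $E$ is $o(1)$. There we also have $P=(1+o(1))\zeta/(\sigma k)$, because $\omega\gtrsim1$. Let $\bar E=1$ on $(0,\sigma k]$ and $\bar E=|E|$ beyond. As $\psi_0'$ is negative before $\sigma k$ and nonnegative after, \eqref{eq:growth} gives $|v_L|\lesssim\bar E$ on $(0,\xi_1]$. From
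\begin{align*}
\frac{v_L'}E=\int_0^\xi\frac{Pv_L}{\e\eta E}\,d\eta
\end{align*}
we first get $|v_L-1|\lesssim|\zeta|\bar E$ on $(0,2k]$. Inserting this back, we get on a fixed interval ending at $2k$
\begin{align*}
\frac{v_L'}E=(1+o(1))\zeta\Gamma+O(K_1|\zeta|^2),\qquad\Gamma=\int_0^{2k}\frac{d\eta}{\e\sigma k\eta|E|}.
\end{align*}
Here $\Gamma\geq c$ is tame, and $K_1$ is tame and independent of $\mu$ and $\omega$. We fix $\mu\gtrsim1$ so that $(K_1+K)\mu\to0$, with $K$ from Lemma~\ref{lem:Schauder}.

Since $|E|$ increases exponentially on this interval, integration gives $\e v_L'/v_L=\psi'+o(1)$ at $2k$, that is $h_L(2k)=o(1)$. By Step~2, $(\log(v_L/E))'=(\e+h_L)/(\e\xi)=o(1/\e)$ on $[2k,\xi_-]$. Therefore
\begin{align}
\label{eq:W}
\WW=-\frac{v_L}{\sqrt\e\,\xi E}(\xi_-)\,\big(\DD+O(e^{-c/\e})\big),\qquad1\lesssim\Big|\frac{v_L}E(\xi_-)\Big|\lesssim1.
\end{align}

Let $\mathcal C$ be the circle $|m-m_\e-i\sqrt{\pi/2}\,\omega|=\omega/2$. By~\eqref{eq:D}, \eqref{eq:W} and Rouch\'e's theorem, $\WW(i\omega,\cdot)$ has exactly one zero inside $\mathcal C$. This zero is simple and equals
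\begin{align*}
m_*=m_\e+i\sqrt{\pi/2}\,\omega+o(\omega).
\end{align*}
It defines $\lambda_*$, which has the announced size. Moreover $|\WW(i\omega,\cdot)|\gtrsim1$ on $\mathcal C$. We also have $|\WW(in\omega,m_*)|\gtrsim1$, uniformly for $n\neq0,1$ with $|n|\omega\leq\mu$.

\emph{Step 4: the estimates.} By~\eqref{eq:g} and~\eqref{eq:growth}, $|v_R|\lesssim1+\xi$ on $[\sigma k,\infty)$ and $|v_R|\lesssim|E|$ on $[k/2,\sigma k]$. The weight $w$ is nondecreasing, and $w/|E|$ is nonincreasing on $[\sigma k,\infty)$ up to a tame factor. Thus~\eqref{eq:Green} gives $|v|\lesssim w\|f\|_\YY/|\WW|$ on $I$. Together with Lemma~\ref{lem:Schauder}, this proves (ii) for $n\neq1$.

At $(\zeta,m)=(i\omega,m_*)$, set $Z=v_R/(\lambda_*U)$. Here $v_R$ is a multiple of $v_L$, and by~\eqref{eq:W} the factor is $\lesssim1/|E(\sigma)|$. So $|v_R|\lesssim\bar E/|E(\sigma)|\lesssim w$ on $(0,\sigma]$, and $Ze^{i\omega\tau}$ has tame norm by Lemma~\ref{lem:Schauder}.

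For $n=1$, the solution of $L_\lambda z=f$ given by~\eqref{eq:Green} has norm $\lesssim\|f\|_\YY$ for $m\in\mathcal C$. Inside $\mathcal C$ it has at most a simple pole, so we write it as $z_{-1}/(\lambda-\lambda_*)+z_0+\cdots$. Cauchy's formula gives $\|z_{-1}\|_\XX+\|z_0\|_\XX\lesssim\|f\|_\YY$. Identifying powers of $\lambda-\lambda_*$, we find $z_{-1}=\nu Ze^{i\omega\tau}$ and $L_{\lambda_*}z_0-D(Uz_{-1})=f$. Evaluating $z_{-1}$ at $\xi_+$ bounds $\nu$. This completes (ii).

\emph{Step 5: the sign of $(|Z|^2)'$.} On $[(\sigma+2)/2,\infty)$, the integral in~\eqref{eq:kernel} is at most $C\e/\xi$, for all $\lambda$ in a fixed complex neighborhood of $\sigma$. So on this half-line $g$ is holomorphic for $(\zeta,\lambda)$ in a fixed neighborhood of $(0,\sigma)$, and is exponentially small for $\zeta=0$. Near $\xi=2$, an integration by parts in~\eqref{eq:Ric} gives $g=-\zeta/(\xi-\lambda U)+O(\e)$. Hence
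\begin{align*}
g=-\frac\zeta{\xi-\lambda U}+\zeta g_1+O(e^{-c/\e}),
\end{align*}
where $g_1=O(\e)$ is holomorphic and real for real $(\zeta,\lambda)$. At $(i\omega,\lambda_*)$ we thus have $|\Im g_1|\leq C\e\omega$, and
\begin{align*}
\Re\frac{Z'}Z=\frac{\omega U\Im\lambda_*}{|\xi-\lambda_*U|^2}+O(\e\omega^2)+O(e^{-c/\e})\geq c\sqrt\e\,\omega^2.
\end{align*}
Finally $|Z|\gtrsim1$ near $2$ by~\eqref{eq:g}, which completes (i).
\end{proof}

\begin{remark}
Step 5 shows why three species are needed. The positive term is proportional to $\Im\lambda_*$, whereas the diffusion matrix of the two-species system has real eigenvalues.
\end{remark}

\subsection{The bound for the mean}

Let $\ZZ=2\Re(Ze^{i\omega\tau})$, so that $\LL_{\lambda_*}\ZZ=0$. The mean in $\tau$ of $\ZZ A_{\lambda_*}\ZZ$ is $H=2(\Re\lambda_*-1)|Z|^2$. Since $\Re\lambda_*-1\to k>0$, we have $H'\gtrsim1$ near $\xi=2$.

\begin{lemma}
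\label{lem:mean}
There is a linear form $\Lambda$ of tame norm on the real $\tau$-independent elements of $\YY$ with the following properties. If $\Lambda(f)=0$, then $L_2z=f$ has a $\tau$-independent solution, linear in $f$, with $\|z\|_\XX\lesssim\|f\|_\YY$. Moreover $\Lambda(\EE)\gtrsim J$ and $\Lambda(DH)\gtrsim1$.
\end{lemma}

\begin{proof}
We use~\eqref{eq:ODE} with $\lambda=2$ and $\zeta=0$, normalized by $E(2)=v_R(2)=1$. On $[2-\delta,\infty)$, the function $UP$ is exponentially small and the integral in~\eqref{eq:kernel} is at most $e^{C\delta^2/\e}/\xi$. We fix $\delta>0$ small enough. Then~\eqref{eq:Ric} has a solution on this half-line with $\xi g$ exponentially small. So $0<v_R\leq C\xi$ there, and $v_R-1$ is exponentially small on $[2-\delta,2+\delta]$.

On $(0,2)$ we have $W'=(\psi_0')_+$. The second bound in~\eqref{eq:growth}, applied to $v_R$, therefore gives
\begin{align}
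\label{eq:left}
\frac{w\,\NN_R}E\lesssim\frac{\sqrt\xi}{E(2-\delta)}\leq\sqrt\xi\,e^{-c/\e}\qquad\text{on }(0,2-\delta].
\end{align}
It follows that
\begin{align*}
\Lambda(f)=\int_0^\infty\frac{fv_R}{\xi E}\,d\xi=\int_{2-\delta}^{2+\delta}\frac f{\xi E}\,d\xi+O(e^{-c/\e})\|f\|_\YY
\end{align*}
defines a linear form of tame norm.

Let $v$ be the regular solution of~\eqref{eq:ODE} with $v(0)=0$. The first bound in~\eqref{eq:growth} and Duhamel's formula give $|v|\lesssim w\|f\|_\YY$ on $[0,2]$. By~\eqref{eq:left}, $(v'v_R-vv_R')/E$ vanishes at $0$, and its derivative is $-fv_R/(\e\xi E)$. So if $\Lambda(f)=0$, then~\eqref{eq:infty} holds on $[2,\infty)$. This shows that $z=v/(2U)$ belongs to $\XX$ and that $|v|\lesssim w\|f\|_\YY$ on $I$. Lemma~\ref{lem:Schauder} gives the estimate on $z$.

On $[2,2+\e]$, the function $v_R/(\xi E)$ lies between two positive constants. Hence~\eqref{eq:sign} gives $\Lambda(\EE)\geq c\e J$. Lastly, $1/E$ is exponentially small at $2\pm\delta$, so an integration by parts yields
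\begin{align*}
\Lambda(DH)=\int_{2-\delta}^{2+\delta}\frac{H'}{2UE}\,d\xi+O(e^{-c/\e})\gtrsim1. &\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:A}}

Take $\lambda_\e$ and $\mu$ from Lemma~\ref{lem:Hopf}, and let $K$ be the constant of Lemma~\ref{lem:real} for this pair. Choose $\omega\gtrsim1$ such that $\omega=o(\mu)$ and $K\e^{-C}\omega^{1/2}\to0$, with $C$ as in~\eqref{eq:basic}. This fixes $\lambda_*$ and $\ZZ$.

Given a real $f\in\YY$ with mean $f_0$, set $\beta=-\Lambda(f_0)/\Lambda(DH)$. We split $f+\beta D(\ZZ A_{\lambda_*}\ZZ)$ into groups of Fourier modes and solve for each group separately.
\begin{itemize}
\item The mean lies in the kernel of $\Lambda$, so Lemma~\ref{lem:mean} applies.
\item For the other modes $n\equiv0$, we use Lemma~\ref{lem:real} with $\lambda=2$ and with $\omega$ in place of $\mu$.
\item For the modes $n\equiv1$ with $|n|\omega\geq\mu$, we invert $L_{\lambda_*}=L_{\lambda_\e}-(\lambda_*-\lambda_\e)D(U\,\cdot)$ by a Neumann series. It converges by the choice of $\omega$.
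\item For the modes $n\equiv1$ with $|n|\omega<\mu$, we use Lemma~\ref{lem:Hopf}(ii), which also provides $\nu$.
\item The modes $n\equiv2$ are the complex conjugates of the modes $n\equiv1$.
\end{itemize}
The projections onto one mode, or onto one class modulo $3$, are averages of translations in $\tau$ with unimodular coefficients, so they have norm at most $1$. The number of modes in the fourth group is tame. We thus obtain $\mathcal A$ with tame norm, and $\beta_0=\Lambda(\EE)/\Lambda(DH)\gtrsim J$. \qed

\section{The SKT system on a bounded domain}
\label{sec:domain}

We now fix a large $N$, and constants may depend on it. Let $u^*$ be the solution of~\eqref{eq:hom} given by Theorem~\ref{th:SS}, and let $\gamma_+=a_1/a_0$ and $\gamma_-=a_2/a_0$. Multiplying the densities by $a_0$ turns the coefficients $(a_0,a_1,a_2)$ into $(1,\gamma_+,\gamma_-)$. Since the $b_{ij}$ are arbitrary, it is enough to prove Theorem~\ref{th:main} with the quadratic diffusion $Q$, and with $x_0=0$.

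Each $u_i^*/U^\sharp$ is uniformly close to $1$. The matrix $Q'(1,1,1)$ is normal, with eigenvalues $2$, $\lambda$ and $\bar\lambda$. Hence $M=Q'(u^*)$ satisfies
\begin{align}
\label{eq:M}
Mv\cdot v\geq c\rho^{-\theta}|v|^2,\qquad|\nabla^jM|\leq C\rho^{-\theta-j/2}\quad(j\leq2),\qquad|\partial_tM|\leq C\rho^{-1-2\theta}.
\end{align}
With $\kappa=e^{-2\pi/\omega}$, the solution $u^*$ is invariant under $u\mapsto\kappa^\theta u(\sqrt\kappa\,x,\kappa^{1+\theta}t)$. We localize it by showing that it has finitely many unstable directions. This is a standard strategy for self-similar blow-up, see e.g.~\cite{ColRapSze19}.

\subsection{Notations}

Fix $p>N+2$, and let $\mathcal Q_{x,t}=B(x,\sqrt\rho)\times(t-\rho^{1+\theta},t]$. On this cylinder, and on its double, $\rho$ varies by a bounded factor. For $\delta\in(0,\theta)$ we define
\begin{align*}
\|f\|_{\YY^p}&=\sup_{x,t}\rho^{1+2\theta-\delta}\Big(\frac1{|\mathcal Q_{x,t}|}\int_{\mathcal Q_{x,t}}|f|^p\Big)^{1/p},\\
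\|v\|_{\XX^p}&=\sup_{x,t}\rho^{\theta-\delta}\big(|v|+\sqrt\rho\,|\nabla v|\big)+\big\||\partial_tv|+\rho^{-\theta}|\nabla^2v|\big\|_{\YY^p}.
\end{align*}
On $\Omega\times(-T,0)$ we use the same norms, with the integrands extended by zero, and we include the Neumann condition in $\XX^p$.

We rely on two classical facts~\cite{LadSolUra68,DenHiePru03}. They concern systems $\partial_t-M\Delta$ plus lower order terms with bounded coefficients, where $M$ is uniformly continuous and has uniformly positive definite symmetric part. First, the $W^{2,1}_p$ norm of a solution on a cylinder is controlled by its $L^2$ norm and the $L^p$ norm of the source on the double cylinder. Second, the Neumann problem with zero initial data and source in $L^p$ has a solution in $W^{2,1}_p$, with a bound which is uniform for time intervals of length at most $1$. In both cases $v$ and $\nabla v$ are then bounded, since $p>N+2$. Rectangular domains are handled by even reflection.

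\subsection{The linear problem}

\begin{lemma}
\label{lem:whole}
For some $\delta\in(0,\theta)$, the operator $v\mapsto\partial_tv-\Delta(Mv)$ on $\R^N\times(-\infty,0)$ has a bounded right inverse from $\YY^p$ to $\XX^p$.
\end{lemma}

\begin{proof}
Let $\alpha=N/2+1/2-2\theta$ and $\|v\|_t^2=\ell^{1/2}\int|v|^2\rho^{-\alpha}dx$. By~\eqref{eq:M}, solutions of the homogeneous equation satisfy
\begin{align}
\label{eq:energy}
\frac12\frac d{dt}\int|v|^2\rho^{-\alpha}+c\int|\nabla v|^2\rho^{-\theta-\alpha}\leq\int\mathcal V|v|^2\rho^{-\alpha},\qquad\mathcal V=\frac C{\ell^\theta\rho}.
\end{align}
The variational theory thus gives an evolution operator in these weighted spaces. Define $t_n$ by $\ell(t_n)=\kappa^n$, for $n\in\Z$. The rescaling $v\mapsto\kappa^{n\theta}v(\kappa^{n/2}\,\cdot)$ is an isometry from $\|\cdot\|_{t_n}$ to $\|\cdot\|_{t_0}$. By the invariance of $u^*$, the rescaled values $v_n$ of $v(t_n)$ for the equation with source $f$ satisfy
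\begin{align}
\label{eq:rec}
v_{n+1}=Sv_n+g_n,
\end{align}
where the bounded operator $S$ does not depend on $n$. Summing over the shells where $\rho/\ell$ is of order $2^j$, we get
\begin{align*}
\|g_n\|\leq C\int_{t_n}^{t_{n+1}}\|f\|_t\,dt\leq C\kappa^{n\delta}\|f\|_{\YY^p}\sum_{j\geq0}2^{j(\delta-\frac14-(1+\theta)(1-\frac1p))}\leq C\kappa^{n\delta}\|f\|_{\YY^p}.
\end{align*}

Let $S_0$ be the analogue of $S$ for $\partial_t-\Delta(M\,\cdot)+\mathcal V$. By~\eqref{eq:energy}, $\|S_0\|\leq\kappa^{1/4}$. Consider the map sending the data of a homogeneous solution $v$ to $\mathcal Vv$, with values in $L^2$ in time and weighted $L^2$ in space. This map is compact, by the Aubin--Lions lemma and the decay of $\mathcal V$ at infinity. Duhamel's formula then shows that $S-S_0$ is compact. So the spectrum of $S$ is discrete outside the closed disc of radius $\kappa^{1/4}$.

Since $\theta<1/4$, we can choose $\delta\in(0,\theta)$ such that $\kappa^{-\delta}S$ has no spectrum on the unit circle. We sum~\eqref{eq:rec} from $-\infty$ on the stable subspace of $\kappa^{-\delta}S$, and from $+\infty$ on the unstable one. This gives a solution, linear in $f$, with $\|v_n\|\leq C\kappa^{n\delta}\|f\|_{\YY^p}$. Hence $\|v(t)\|_t\leq C\ell^\delta\|f\|_{\YY^p}$ for all $t<0$.

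The function $\ell^{2\delta-1/2}$ is integrable up to $t=0$. The mean of $|v|^2$ over the double of $\mathcal Q_{x,t}$ is therefore at most $C\rho^{2\delta-2\theta}\|f\|^2_{\YY^p}$. The rescaled interior estimate gives the bound in $\XX^p$.
\end{proof}

Choose $R_0>0$ with $B(0,7R_0)\subset\Omega$. For $1\leq j\leq5$, let $0\leq\chi_j\leq1$ be a smooth cutoff, equal to $1$ on $B(0,jR_0)$ and supported in $B(0,(j+1)R_0)$. With $\mathbf 1=(1,1,1)$, our approximate solution is now
\begin{align*}
\bar u=\chi_5u^*+(1-\chi_5)\mathbf 1.
\end{align*}
On $\Omega\times(-1,0)$, its components are comparable to $\rho^{-\theta}$ and have ratios close to $1$.

\begin{lemma}
\label{lem:glue}
For $T$ small, the operator $\mathcal Mv=\partial_tv-\Delta(Q'(\bar u)v)$ on $\Omega\times(-T,0)$ has a right inverse from $\YY^p$ to $\XX^p$, bounded independently of $T$.
\end{lemma}

\begin{proof}
Let $v_1$ be given by Lemma~\ref{lem:whole} for the source $\chi_3f$, extended by zero. Let $v_2$ solve the Neumann problem with zero data at $t=-T$ and source $(1-\chi_3)f$, for the operator in which $\bar u$ is replaced by $(1-\chi_1)\bar u+\chi_1\mathbf 1$. This operator has regular coefficients up to $t=0$.

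The function $v=\chi_4v_1+(1-\chi_2)v_2$ satisfies $\|v\|_{\XX^p}\leq C\|f\|_{\YY^p}$. The error $\mathcal Mv-f$ consists of first order commutators supported away from the origin. It is bounded pointwise by $C\|f\|_{\YY^p}$, so its $\YY^p$ norm is at most $CT^{1/p}\|f\|_{\YY^p}$. We conclude with a Neumann series.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

If $u$ solves the system with $(d_i,r_i)$ replaced by $(\eta d_i,\eta r_i)$, then $\eta^{-1}u(x,t/\eta)$ solves the original one. We may therefore make this replacement, with $\eta>0$ as small as we like. For $u=\bar u+v$, the system becomes
\begin{align}
\label{eq:final}
(\mathcal Mv)_i=-\big(\partial_t\bar u-\Delta Q(\bar u)\big)_i+\Delta Q_i(v)+\eta d_i\Delta u_i+\Big(\eta r_i-\sum_jb_{ij}u_j\Big)u_i.
\end{align}
We estimate the four terms in $\YY^p$, on the ball $\|v\|_{\XX^p}\leq r\leq1$. Note that $\rho$ is bounded on $\Omega\times(-T,0)$.

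The first and last terms are $O(\rho^{-2\theta})$. Their norm is thus at most $C\sup\rho^{1-\delta}(T/\rho^{1+\theta})^{1/p}\leq CT^{1/p}$. The second term has norm at most $Cr^2$. The third has norm at most $C\eta$, because $|\Delta\bar u|\leq C\rho^{-1-\theta}$ and $\delta<\theta$. In the same way, the right-hand side of~\eqref{eq:final} has Lipschitz constant at most $C(T^{1/p}+r+\eta)$ on the ball.

We choose $r$ small, and then $T$ and $\eta$ small. Lemma~\ref{lem:glue} and the contraction principle give a solution of~\eqref{eq:final} with $|v|\leq r\rho^{\delta-\theta}$. The components of $u$ are therefore comparable to $\rho^{-\theta}$, and their ratios are close to $1$. In particular the system is strongly parabolic along $u$.

For every $t<0$, the solution belongs to $W^{2,1}_p(\Omega\times(-T,t))$, so $u$ and $\nabla u$ are H\"older continuous there. Schauder's estimates then show that $u$ is smooth on $\overline\Omega\times(-T,0)$. Taking $u(\cdot,-T/2)$ as initial data and translating time completes the proof. \qed

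\appendix
\section*{Appendix}

\section{About the constants in the Schauder estimates}
\label{sec:app}

Lemma~\ref{lem:Schauder} uses that these constants grow at most polynomially in $N$. This can be read off the classical proof, as follows.

Let $\Gamma$ be the heat kernel. Each of its derivatives is the product of $\Gamma$ by a polynomial, and Gaussian moments of fixed order are polynomial in $N$. Hence
\begin{align*}
\int|x|^{1/2}\,|\partial_t^j\nabla^l\Gamma(x,t)|\,dx\leq N^Ct^{1/4-j-l/2}\qquad\text{for }2j+l\leq4.
\end{align*}
Let $v$ have bounded support, let $f=(\partial_t-\Delta)v$, and write $\nabla^2v=\nabla^2\Gamma*f$. To compare two points at parabolic distance $h$, split the time integral at $h^2$ and use that the derivatives of $\Gamma$ have zero integral in $x$. This gives $[\nabla^2v]_{1/2}+[\partial_tv]_{1/2}\leq N^C[f]_{1/2}$ for the parabolic H\"older seminorms.

For $\lambda\in[1,2]$, on each rescaled cylinder used to define $\XX$, the operator $\partial_t-\Delta(\lambda U^\sharp\,\cdot)$ is scalar. Its diffusion coefficient lies between two fixed positive constants, and all its coefficients have H\"older norm at most $N^C$. We multiply $z^\sharp$ by a cutoff on a backward cylinder of radius $N^{-C'}$, with $C'$ large, and freeze the diffusion coefficient. The remaining terms are handled by interpolation inequalities. These are proved along line segments, so their constants are polynomial as well.

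Finally we take the supremum over all base points, so no covering argument is needed. Since $\rho$ and $w$ vary by a bounded factor on each cylinder, we obtain
\begin{align*}
\|z\|_\XX\leq\tfrac12\|z\|_\XX+N^C\big(\|L_\lambda z\|_\YY+\sup\,(1+\xi)^\theta|z|/w\big),
\end{align*}
which is the estimate we used.

\end{document}
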